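\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{$D_s(0^\pm)$ masses from optimally weighted Gaussian sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Gaussian sum rule for the $D_s(0^\pm)$ masses is freed from the adjustable continuum threshold by averaging over the centre of the Gaussian, with a weight obtained by Wiener--Hopf factorization. Suppose that the QCD side is known to accuracy $e^{-L}$ at width parameter $\tau$, and that the pole lies a distance $\Delta$ below an arbitrary positive continuum. With $X=\Delta/\sqrt\tau$, we prove that the new sum rule gives the squared mass to within $\exp[-\frac{4}{\sqrt{3\pi}}X^{1/2}L^{3/4}+\frac{\sqrt{3\pi}}{10}X^{3/2}L^{1/4}+O(\ln L)]$, and that no method using the same data can improve either term. The usual ratio with a single Gaussian reaches at best $\exp[-XL^{1/2}-O(\ln L)]$. For square-integrable duality violation we also find, in closed form and at every accuracy, the complete set of allowed masses and couplings.
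\end{abstract}

\maketitle

The $D_{s0}^*(2317)$ \cite{BaBar} lies only 45 MeV below the $DK$ threshold, and its mass remains difficult for QCD sum rules \cite{SVZ}. A Borel sum rule gave $2.48\pm0.03$ GeV \cite{HT}. A recent analysis, with the effective continuum threshold $s_0$ calibrated on the $D_{s1}(2460)$, gives $2.39^{+0.04}_{-0.09}$ GeV \cite{Mutuk}. Wen and Liu \cite{WL} used the Gaussian sum rule (GSR) \cite{BLR} and obtained $m_{D_s(0^-)}=1.968\pm0.016\pm0.003$ GeV and $m_{D_s(0^+)}=2.320\pm0.014\pm0.003$ GeV. They placed the centre of the Gaussian near the measured mass, selected $s_0$ by stability, and took the first error from the range of $s_0$. Solvable models show, however, that stability does not control the error of the continuum model \cite{LMS}.

Several methods reduce the dependence on this model. Normalized GSRs fit $s_0$ to the shape of the Gaussian transform \cite{OSH}, and the maximum entropy method replaces it by a prior \cite{OGO}. Positivity and convex optimization give rigorous numerical bounds on spectral integrals, both for lattice correlators \cite{Lawrence,Abbott,MT,Lehner} and for Borel sum rules \cite{KY}. Sharp error laws are known for the related problem of extrapolating a Laplace transform \cite{BG}. To our knowledge, neither the best mass accuracy that a GSR allows nor a sum rule attaining it has been given.

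In this Letter we obtain both. Combining data linearly to shape a kernel is the idea of Backus and Gilbert \cite{BaGi,HLT}. The Gaussian kernel is translation invariant and the continuum occupies a half-line, so the best combination can be found exactly by the factorization used in Wiener's filter theory \cite{Wiener}. Optimality is proved by the two-point argument of optimal recovery \cite{Donoho}. As in any error analysis of a sum rule, a bound on the error of the operator product expansion (OPE) is an input.

We start from the correlators of $J_{0^-}=i\bar s\gamma_5c$ and $J_{0^+}=\bar sc$. In either channel the spectral function $\rho=\mathrm{Im}\,\Pi/\pi$ has the form
\begin{equation}
\rho=F\,\delta(s-m^2)+\rho_c,\qquad F=f^2m^2>0, \label{rho}
\end{equation}
where $\rho_c$ is a positive measure on $s\ge s_{\rm th}>m^2$. Here $s_{\rm th}$ is the kinematic threshold and is not fitted. In the isospin limit it is set by $DK$ for $0^+$ and by $D_s\pi\pi$ for $0^-$.

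The Gaussian transform is $G=K*\rho$, with $K(s)=(4\pi\tau)^{-1/2}e^{-s^2/4\tau}$. Its QCD counterpart is
\begin{align}
G^{\rm OPE}(\hat s)={}&\int_{m_c^2}^\infty ds\,K(\hat s-s)\rho^{\rm pert}(s)\nonumber\\
&+\sum_n c_n(-\partial_s)^nK(\hat s-s)\Big|_{s=m_c^2}, \label{ope}
\end{align}
where $\rho^{\rm pert}=3(s-m_c^2)^2/(8\pi^2s)+\cdots$. The condensate $c_n$ multiplies $\sigma^ne^{-m_c^2\sigma}$ in the Borel sum rule, so that $c_0=\pm m_c\langle\bar ss\rangle+\cdots$ \cite{HT,WL}. Nothing below depends on the order at which the OPE is truncated.

We use GeV units and write all functions of $s$ or $\hat s$ in terms of the distance $x$ below $s_{\rm th}$. The continuum then lies at $x\le0$ and the pole at $x=\Delta=s_{\rm th}-m^2$. Fourier transforms are $\tilde h(\eta)=\int h\,e^{-i\eta x}dx$, so $\tilde K=e^{-\tau\eta^2}$.

To construct the weight, take a parameter $z>0$ and define
\begin{gather}
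\varphi(\eta)=\ln\big(1+ze^{-2\tau\eta^2}\big),\quad
\psi(x)=\int\frac{d\eta}{2\pi}\,\varphi\,e^{i\eta x},\nonumber\\
\Psi(p)=\int_0^\infty\!\psi\,e^{-px}dx=\int\frac{d\eta}{2\pi}\frac{\varphi(\eta)}{p-i\eta}, \label{Psi}
\end{gather}
the last form holding for $\mathrm{Re}\,p>0$. The moments $C_n=\int\eta^n\varphi\,d\eta/2\pi$ are polylogarithms. In particular,
\begin{equation}
C\equiv C_0=\frac{-\mathrm{Li}_{3/2}(-z)}{\sqrt{8\pi\tau}},\quad
C_2=\frac{-\mathrm{Li}_{5/2}(-z)}{4\tau\sqrt{8\pi\tau}}. \label{C}
\end{equation}
Since $\psi$ is real and even, $2\,\mathrm{Re}\,\Psi(i\eta)=\varphi(\eta)$. Hence $U(\eta)=e^{\Psi(i\eta)}$ gives the factorization
\begin{equation}
|U|^2=1+ze^{-2\tau\eta^2}. \label{WH}
\end{equation}

Let $\psi_+=\theta(x)\psi$. Expanding the exponential gives $U=1+\tilde k$ and $1/U=1+\tilde\ell$, where
\begin{equation}
k=\sum_{n\ge1}\frac{\psi_+^{*n}}{n!},\qquad
\ell=\sum_{n\ge1}\frac{(-1)^n\psi_+^{*n}}{n!}. \label{kl}
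\end{equation}
Both functions are integrable and vanish for $x<0$. Differentiating $e^{\Psi(p)}$ gives a Volterra equation for $k$,
\begin{equation}
xk(x)=x\psi(x)+\int_0^x(x-t)\psi(x-t)k(t)\,dt. \label{volt}
\end{equation}
The weight $g$ is the real function with
\begin{equation}
\tilde g=ze^{-\tau\eta^2}/\bar U. \label{g}
\end{equation}
By Eq.~(\ref{WH}), $w=K*g$ has $\tilde w=U-1/\bar U$. Therefore
\begin{equation}
w(x)=\begin{cases}k(x),&x>0,\\-\ell(-x),&x<0.\end{cases} \label{w}
\end{equation}
We shall see that $w$ is large at the pole and remains moderate on the whole continuum.

Because $xK=-2\tau K'$, the function $g_1=xg-2\tau g'$ satisfies $K*g_1=xw$. Thus $\int gG\,dx=\int w\,d\rho$ and $\int g_1G\,dx=\int xw\,d\rho$. Keeping only the pole in these integrals, and integrating by parts, we obtain the sum rules
\begin{align}
m_{\rm est}^2&=\frac{\int d\hat s\;g\,(\hat s+2\tau\partial_{\hat s})G^{\rm OPE}}{\int d\hat s\;g\,G^{\rm OPE}}, \label{mass}\\
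F_{\rm est}&=\frac{\int d\hat s\;g\,G^{\rm OPE}}{k(s_{\rm th}-m^2_{\rm est})}. \label{coup}
\end{align}
No continuum is subtracted, and the measured mass is not used to place the Gaussian. The mass formula of Ref.~\cite{WL} follows if $g$ is replaced by a $\delta$ function and $\rho^{\rm pert}$ is cut off at $s_0$, apart from the condensate terms subtracted there at $s_0$.

Fix $\tau$ and a spectrum (\ref{rho}) for which $\rho_c([x-1,x])=O((1+|x|)^N)$ with some $N\ge0$. Suppose that
\begin{equation}
|G^{\rm OPE}-G|\le\epsilon\,(1+|x|)^N,\qquad\epsilon=e^{-L}, \label{H1}
\end{equation}
for all real $x$, and choose $z=\epsilon^{-2}$. With $X=\Delta/\sqrt\tau$, define
\begin{align}
E&=2\sqrt{C\Delta}-C_2(\Delta/C)^{3/2}\nonumber\\
&=\frac{4}{\sqrt{3\pi}}X^{1/2}L^{3/4}-\frac{\sqrt{3\pi}}{10}X^{3/2}L^{1/4}+o(1). \label{E}
\end{align}
The second line is derived below.

\medskip
\noindent\textbf{Result 1.} \emph{There is a constant $c$ such that the following holds for all large $L$.}

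\emph{(a) The sum rules (\ref{mass}) and (\ref{coup}) satisfy}
\begin{equation}
|m^2_{\rm est}-m^2|+|F_{\rm est}-F|\le L^ce^{-E}. \label{upper}
\end{equation}

\emph{(b) Suppose also that $\rho_c\ge a\min(1,|x|)^\alpha\,dx$ on $x<0$ for some $a>0$ and $\alpha\ge0$. Then there is another positive spectrum $\rho'$ of the form (\ref{rho}), with the same $F$, such that}
\begin{equation}
\sup|K*(\rho'-\rho)|\le\epsilon,\qquad|m'^2-m^2|=L^{-c}e^{-E}. \label{lower}
\end{equation}
\emph{The difference of the two continua decreases faster than any power of $s$.}
\medskip

The condition in (b) asks only for power-like behaviour at threshold and a density bounded away from zero above it. The data $G^{\rm OPE}=G$ satisfy Eq.~(\ref{H1}) for both spectra, so every method misses one of the two squared masses by at least $\frac12L^{-c}e^{-E}$. Using wider Gaussians does not help, since further smearing preserves the first bound in Eq.~(\ref{lower}). Thus Eq.~(\ref{mass}) is optimal up to a power of $L$.

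The proof has four steps. We write $h\prec h'$ if $|h|\le L^{c'}h'$ for large $L$, with $c'$ independent of $L$, $x$ and $\eta$. The integers $n$ and $j$ are arbitrary but fixed.

(i) \emph{Bounds on $g$ and $\ell$.} We have $\varphi=\ln(1+e^u)$ with $u=2L-2\tau\eta^2$. Each $u$-derivative of $\ln(1+e^u)$ is $O(\min(1,e^u))$. It follows that $\partial^j\varphi\prec(1+|\eta|)^{-n}$, and hence $\partial^j\psi\prec(1+|x|)^{-n}$. One integration by parts in Eq.~(\ref{Psi}) gives
\begin{equation}
\partial_\eta^j\Psi(i\eta)\prec(1+|\eta|)^{-1}. \label{dPsi}
\end{equation}
In particular $\partial^j(1/U)\prec1/|U|$. Equation (\ref{WH}) implies $e^{-\tau\eta^2}/|U|\le\min(\epsilon,e^{-\tau\eta^2})$, so
\begin{equation}
\int d\eta\,(1+|\eta|)^n\,\frac{e^{-\tau\eta^2}}{|U|}\prec\epsilon. \label{key}
\end{equation}
Fourier inversion of Eq.~(\ref{g}) now yields
\begin{equation}
g,\ g_1\prec\epsilon^{-1}(1+|x|)^{-n}. \label{gb}
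\end{equation}

Next write $\ell=-\psi_++\frac12\psi_+*\psi_++r$. Taylor's formula gives
\[
\tilde r=-\tfrac12\Psi^3\int_0^1(1-t)^2e^{-t\Psi}dt .
\]
Since $\mathrm{Re}\,\Psi\ge0$, Eq.~(\ref{dPsi}) shows that $\partial^j\tilde r\prec(1+|\eta|)^{-3}$. Thus $r,r'\prec(1+|x|)^{-n}$, and
\begin{equation}
\ell,\ \ell'\prec(1+x)^{-n}\qquad(x>0). \label{lb}
\end{equation}

(ii) \emph{Size of $k$.} Put $b=\sqrt{L/\tau}$. Then
\[
\varphi=2\tau\max(b^2-\eta^2,0)+\ln\big(1+e^{-2\tau|b^2-\eta^2|}\big),
\]
and the last term contributes $O(b^{n-1})$ to $C_n$. Hence
\[
C=\frac{4\tau b^3}{3\pi}+O(b^{-1}),\quad C_2=\frac{4\tau b^5}{15\pi}+O(b),
\]
and $C_4=O(b^7)$. This proves the second line of Eq.~(\ref{E}).

Consider the line $p=p_0+it$, where $p_0=\sqrt{C/\Delta}$ is of order $L^{3/4}$. Expanding $1/(p-i\eta)$ to third order in $\eta$, with the exact remainder, gives
\[
\Psi=\frac Cp-\frac{C_2}{p^3}+O\Big(\frac{C_4}{p_0|p|^4}\Big).
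\]
Therefore $\Psi=O(C/|p|)$, and uniformly in $t$,
\begin{equation}
p\Delta+\Psi=E-\frac{\Delta t^2}{p}-C_2\Big(\frac1{p^3}-\frac1{p_0^3}\Big)+O(L^{-1/4}). \label{saddle}
\end{equation}
Let $\vartheta=\min(1,|t|/p_0)$. The real part of $-\Delta t^2/p$ is at most $-\Delta p_0\vartheta^2/2$. The $C_2$ term is $O(L^{1/4}\vartheta)$, and so is at most $\Delta p_0\vartheta^2/4+O(L^{-1/4})$ in modulus. Consequently
\begin{equation}
\mathrm{Re}\,(p\Delta+\Psi)\le E-\Delta p_0\vartheta^2/4+o(1). \label{dom}
\end{equation}

Laplace inversion gives
\begin{equation}
k(x)=\psi(x)+\int\frac{dt}{2\pi}\,e^{px}\big(e^\Psi-1-\Psi\big). \label{inv}
\end{equation}
The bracket is bounded by $|\Psi|^2\max(1,|e^\Psi|)$, and $p_0\Delta=E/2+O(L^{1/4})$. Since $p_0/L\to0$, Eq.~(\ref{dom}) implies
\begin{equation}
k(x)\prec e^E\qquad(0<x\le\Delta+2/L). \label{kb}
\end{equation}

At $x=\Delta$, three parts of Eq.~(\ref{inv}) are $\prec e^{E-\Delta p_0/4}$: the term $\psi$, the range $|t|>p_0$, and the terms $1+\Psi$ on $|t|\le p_0$. In what remains, set $t=u\sqrt{p_0/\Delta}$. By Eq.~(\ref{saddle}), $e^{p\Delta+\Psi-E}\to e^{-u^2}$ for fixed $u$. By Eq.~(\ref{dom}), its modulus is at most $2e^{-u^2/4}$. Dominated convergence gives
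\begin{equation}
k(\Delta)=\sqrt{\frac{p_0}{4\pi\Delta}}\;e^E\,[1+o(1)]. \label{kas}
\end{equation}

(iii) \emph{Proof of (a).} Equations (\ref{w}) and (\ref{lb}) show that the continuum contributes $\prec1$ to both $\int w\,d\rho$ and $\int xw\,d\rho$. By Eqs.~(\ref{H1}) and (\ref{gb}), the OPE error also contributes $\prec1$. Thus
\begin{align*}
\textstyle\int gG^{\rm OPE}dx-Fk(\Delta)&\prec1,\\
\textstyle\int g_1G^{\rm OPE}dx-F\Delta\,k(\Delta)&\prec1 .
\end{align*}
The ratio of the second integral to the first is $s_{\rm th}-m^2_{\rm est}$. Equation (\ref{kas}) then gives $m^2_{\rm est}-m^2\prec e^{-E}$.

For the coupling, differentiate Eq.~(\ref{volt}) and use Eq.~(\ref{kb}). This gives $k'\prec e^E$ for $|x-\Delta|\le1/L$. The denominator of Eq.~(\ref{coup}) therefore differs from $k(\Delta)$ by $\prec1$, and $F_{\rm est}-F\prec e^{-E}$.

(iv) \emph{Proof of (b).} Move the origin of $x$ a distance $1/L$ into the continuum. The pole is then at $y_0=\Delta+1/L$, and $\rho_c\ge aL^{-\alpha}dx$ on $x<0$. Let $\mathsf U$ be the operator with Fourier multiplier $U$, and let $P$ and $Q$ be the restrictions to $x<0$ and $x>0$. By Eq.~(\ref{kl}), both $\mathsf U^\dagger$ and its inverse preserve support in $x<0$. For $y>0$, define
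\[
\nu_y=(\mathsf U^\dagger)^{-1}Q\,\mathsf U^\dagger\delta_y=\delta_y-(\mathsf U^\dagger)^{-1}P\,\mathsf U^\dagger\delta_y .
\]
The second form shows that $\nu_y=\delta_y+v_y$ with $v_y$ supported in $x<0$. The first form gives
\begin{align*}
v_y(x)&=\ell(y-x)+\int_0^y\ell(y-t-x)k(t)\,dt\quad(x<0),\\
\tilde\nu_y&=\frac{e^{-i\eta y}}{\bar U}\Big[1+\int_0^yk(t)e^{i\eta t}dt\Big].
\end{align*}
For $y_0\le y\le y_0+1/L$, Eqs.~(\ref{key}), (\ref{lb}) and (\ref{kb}) imply
\[
\partial_yv_y\prec e^E(1+|x|)^{-n},\qquad\partial_y(K*\nu_y)\prec\epsilon\,e^E .
\]

Now take $\rho'=\rho+F(\nu_{y_0+h}-\nu_{y_0})$ with $h=L^{-c}e^{-E}$. This moves the pole by $h$. For $c$ large enough, the continuum changes by less than $aL^{-\alpha}$ and so stays positive, while $G$ changes by less than $\epsilon$. This completes the proof of Result 1.

The averaging over $\hat s$ is essential. Consider the same ratio with a single Gaussian centred at $x$ and no subtraction, for a continuum as in (b). With exact data it overestimates $m^2$ by at least $\Delta\,(K*\rho_c)(x)/G(x)$. This is bounded below by a positive constant for $x\le\Delta$, and by $\exp[-\Delta x/2\tau-O(\ln(2+x))]$ for $x>\Delta$. Beyond $x=2\sqrt{\tau L}+O(1)$, however, $G(x)<\epsilon$ and the denominator may vanish within its error. For every choice of $\hat s$ the worst-case error is therefore at least
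\begin{equation}
\exp\big[-XL^{1/2}-O(\ln L)\big].
\end{equation}
The weight $g$ raises the power of $L$ from $1/2$ to $3/4$.

Result 1 is asymptotic and assumes no quark--hadron duality. At finite accuracy one also wants to use the fact that $\rho_c$ is close to $\rho^{\rm pert}$. We measure the duality violation by a functional norm, as in Ref.~\cite{CGP}. Let $v=\rho_c-\rho^{\rm pert}$ on $x<0$ and $\xi=G^{\rm OPE}-G$, and assume
\begin{equation}
\frac{\|v\|^2}{A^2}+\frac{\|\xi\|^2}{B^2}\le1, \label{H2}
\end{equation}
where the norms are those of $L^2$. Let $Y$ be the right-hand side of Eq.~(\ref{ope}) with the integral ending at $s_{\rm th}$. Then
\begin{equation}
Y=K*(F\delta_\Delta+v)+\xi. \label{Y}
\end{equation}
We now choose $z=A^2/B^2$ and define
\begin{align}
d(u)&=\int g(x-u)Y(x)\,dx,\nonumber\\
D(\Delta)&=d(\Delta)+\int_0^\Delta k(\Delta-u)d(u)\,du,\nonumber\\
R(\Delta)&=C+\int_0^\Delta k^2dx. \label{DR}
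\end{align}
Here $d(0)$ is the sum rule with weight $w$, and $d(u)$ is its translate.

\medskip
\noindent\textbf{Result 2.} \emph{For any $\tau,A,B>0$, there exist $v$ and $\xi$ satisfying Eqs.~(\ref{H2}) and (\ref{Y}) if and only if}
\begin{equation}
R\,\Big(F-\frac DR\Big)^2\le A^2-z\|Y\|^2+\int_{-\infty}^0d^2du+\frac{D^2}{R}. \label{region}
\end{equation}
\emph{The best-fitting mass maximizes $D^2/R$, and its residue is $D/R$. To first order in $A/F$ at fixed $z$, the largest possible half-width of the allowed interval is}
\begin{gather}
\delta m^2=\frac{A}{F\sqrt{J(\Delta)}},\label{dm}\\
J(\Delta)=C_2+\frac{C^3}{12}+\int_0^\Delta\Big(k'-\frac{k^3}{2R}\Big)^2dx. \label{J}
\end{gather}
\medskip

Positivity of $\rho_c$ is not imposed here. It can only shrink the region (\ref{region}), so the bounds remain valid.

To prove Result 2, first replace $F\delta_\Delta$ by a real $L^2$ function $\mu_0$ supported in $x>0$, and put $\mu=\mu_0+v$. We must minimize
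\[
\mathcal F=\|v\|^2+z\|Y-K*\mu\|^2
\]
over $v$ and compare the minimum with $A^2$. Equation (\ref{WH}) gives $\|\mu\|^2+z\|K*\mu\|^2=\|\mathsf U^\dagger\mu\|^2$, and Eq.~(\ref{g}) gives $\mathsf Ud=zK*Y$. Hence
\[
\mathcal F=\|\mathsf U^\dagger\mu-d\|^2-\|d\|^2-\|\mu_0\|^2+z\|Y\|^2 .
\]
As $v$ varies, $\mathsf U^\dagger v$ runs over all of $L^2(x<0)$. The part of $\mathsf U^\dagger\mu-d$ on $x<0$ can therefore be cancelled exactly, while the part on $x>0$ does not depend on $v$. Thus
\begin{align}
\min\mathcal F={}&z\|Y\|^2-\|Pd\|^2-2\int D\mu_0\,dy\nonumber\\
&+\iint\mathcal R(y,y')\mu_0(y)\mu_0(y')\,dy\,dy', \label{min}
\end{align}
where
\[
\mathcal R(y,y')=k(|y-y'|)+\int_0^{\min(y,y')}\!\!k(y-u)k(y'-u)\,du .
\]
The minimum depends continuously on $K*\mu_0\in L^2$, so we may let $\mu_0\to F\delta_\Delta$. Since $k(0^+)=C$, we have $\mathcal R(\Delta,\Delta)=R(\Delta)$. Completing the square in $F$ gives Eq.~(\ref{region}).

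For the error, note that $\min\mathcal F$ is a squared Hilbert norm of $Y-FK*\delta_\Delta$. In this norm $\mathcal R(y,y')$ is the scalar product of $K*\delta_y$ and $K*\delta_{y'}$, and so it is smooth. Two poles are allowed by a common $Y$ precisely when their distance is at most $2A$. The squared distance from $(F,\Delta)$ to $(F',\Delta+h)$, minimized over $F'$, is $F^2Jh^2+O(h^3)$, where
\[
J=\partial_y\partial_{y'}\mathcal R-(\partial_y\mathcal R)^2/\mathcal R\quad\text{at }y=y'=\Delta .
\]
This gives Eq.~(\ref{dm}).

It remains to evaluate $J$. From Eq.~(\ref{kl}), $k'(0^+)=C^2/2$ and $k''(0^+)=C^3/6-C_2$. Differentiating $\mathcal R$ for $y>y'$ and letting both arguments tend to $\Delta$, we find
\[
\partial_y\mathcal R=\frac{k(\Delta)^2}{2},\quad
\partial_y\partial_{y'}\mathcal R=C_2+\frac{C^3}{3}+\int_0^\Delta k'^2dx .
\]
Hence $J(0)=C_2+C^3/12$ and $J'=(k'-k^3/2R)^2$, which is Eq.~(\ref{J}).

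Since $J(\Delta)\ge J(0)$, the first-order error in either channel obeys a bound containing only the polylogarithms (\ref{C}):
\begin{equation}
\delta m\le\frac{A}{2mF\sqrt{C_2+C^3/12}}. \label{simple}
\end{equation}
The same Taylor coefficients give $J(\Delta)=J(0)+J(0)^2\Delta^3/3+O(\Delta^4)$. At moderate $z$ the bound is therefore nearly attained for the $D_s(0^+)$, whose gap is only $\Delta=0.21$ GeV$^2$.

To show the size of these errors, Table~\ref{tab} evaluates Eq.~(\ref{simple}) at $\tau=1$ GeV$^4$. We use the large-$z$ expansions, with $\lambda=\ln z$,
\begin{align*}
-\mathrm{Li}_{3/2}(-z)&\simeq\frac{4\lambda^{3/2}}{3\sqrt\pi}\Big(1+\frac{\pi^2}{8\lambda^2}+\frac{7\pi^4}{640\lambda^4}\Big),\\
-\mathrm{Li}_{5/2}(-z)&\simeq\frac{8\lambda^{5/2}}{15\sqrt\pi}\Big(1+\frac{5\pi^2}{8\lambda^2}-\frac{7\pi^4}{384\lambda^4}\Big).
\end{align*}
The residues are $F_\pm=\hat f_\pm^2m_\pm^4/(m_c\mp m_s)^2$, where $\hat f_+=137$ MeV and $\hat f_-=251$ MeV are the lattice decay constants \cite{GM}. With $m_c=1.46$ GeV and $m_s=0.11$ GeV \cite{WL}, this gives $F_+\simeq0.295$ GeV$^4$ and $F_-\simeq0.385$ GeV$^4$.

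The value $A=0.1$ GeV$^3$ is illustrative. It corresponds to a deviation of $0.1$ GeV$^2$, about half of $\rho^{\rm pert}$ near $s=7$ GeV$^2$, over an interval of $1$ GeV$^2$. At fixed $z$ the errors are proportional to $A$.

\begin{table}[h]
\caption{The first-order bound (\ref{simple}) for $A=0.1$ GeV$^3$ and $\tau=1$ GeV$^4$. The mass errors are in MeV and the other entries in GeV units.}
\label{tab}
\begin{tabular}{ccccccc}
\hline
$B$ & $z$ & $C$ & $C_2$ & $J(0)$ & $\delta m(0^+)$ & $\delta m(0^-)$\\
\hline
$10^{-2}$ & $10^2$ & 1.57 & 0.88 & 1.20 & 67 & 60\\
$10^{-3}$ & $10^4$ & 4.26 & 4.14 & 10.6 & 22 & 20\\
$10^{-4}$ & $10^6$ & 7.76 & 11.0 & 49.9 & 10 & 9\\
\hline
\end{tabular}
\end{table}

In the first row the $0^+$ error exceeds the binding energy, so the first-order value is only indicative and Eq.~(\ref{region}) should be used. For this $A$, a guaranteed error of 14 MeV in the scalar channel requires $B$ below $10^{-3}$ GeV$^3$. By comparison, the uncertainty of the quark condensate quoted in Ref.~\cite{WL} alone changes $Y$ by about $2\times10^{-3}$ GeV$^3$ in norm. The error given there should thus be read as the variation within one continuum model.

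In summary, we have replaced the single Gaussian and the fitted threshold in the $D_s(0^\pm)$ sum rules by an explicit weight. For any positive continuum of polynomial growth, the resulting mass converges to the true one as the OPE error decreases. The convergence follows the law (\ref{E}), and both of its terms are the best possible. When the duality violation is square integrable, Eq.~(\ref{region}) gives exactly the masses and couplings that the GSR allows. The bounds (\ref{H1}) and (\ref{H2}) are hypotheses that we have not derived from QCD. We have not computed new central values, which requires a numerical evaluation of Eq.~(\ref{mass}) or (\ref{region}), and we do not claim a precision beyond that of lattice QCD \cite{GM}. The derivation uses only a pole and a gap, so it applies to any channel with a stable ground state.

\end{document}
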